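# Global stability of hybrid AC/DC power systems with hard converter limits under homogeneous dual-port grid-forming control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual-port grid-forming (GFM) control offers one converter control for power systems that mix ac and dc networks, but its network-level guarantees concern linearized models without converter limits. We prove a global result for a nonlinear model with sinusoidal lossless ac flows, loaded dc lines, exact power balance in the converters, and monotone sources and loads. The key is to make the converter frequency a homogeneous function of dc voltage and active current. Laws of this form are the only static laws that make a lossless converter incrementally passive, and they can enforce hard limits on the active current. Suppose that each ac subgrid has at most one synchronous machine and that the ac power flow does not collapse within the converter ratings. Then a steady state exists. Moreover, every trajectory that starts within the limits on the normal power flow branch respects the limits forever and converges to a steady state. The static condition is also necessary, up to a boundary case, and follows from a sharp short-circuit ratio test. For subgrids with several machines we obtain an explicit region of attraction.

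## I. Introduction

A dc/ac converter stores very little energy, so it can support one of its terminals only by drawing on the other. Conventional designs therefore decide in advance which converters form an ac voltage and which form a dc voltage. Subotić and Groß [1] removed this choice with dual-port GFM control, in which the frequency responds to both active power and dc voltage. They proved stability of a linearized hybrid ac/dc system and identified current limiting as an open issue. An operator needs more than a linearized guarantee: after a large disturbance has driven sources and converters to their limits, the system should resynchronize without violating them.

Existing results address parts of this question.

- **Hybrid systems.** The conditions in [2], [3] extend [1] but remain small-signal. Watson and Lestas [4] obtain local convergence with nonlinear ac flows and linearized dc flows. Tayyebi and Dörfler [5] prove almost global stability with each ac grid aggregated into one node whose angle is fed back to the converters.
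- **AC networks.** Almost global synchronization is known for virtual oscillators with stiff dc sources and no limits [6]. Iraniparast and Groß [7], [8] prove convergence of power-limiting droop control for linear power flow without dc dynamics, with the limits met asymptotically. Zhou and Gu [9] estimate regions of attraction of current-limited converter networks by an energy function.
- **Individual devices.** Afshari and Groß [10] use barrier functions to enforce constraints on a dual-port photovoltaic (PV) system.

To our knowledge, no global result covers meshed nonlinear ac networks, dc networks, and hard converter limits together.

This paper makes three contributions. First, we determine all static laws under which a lossless converter is incrementally passive (Proposition 1). They linearize to dual-port control and include laws with hard limits.

Second, we show that these laws reduce large-signal stability to a static question. With at most one machine per ac subgrid, global stability holds if the power flow does not collapse within the ratings (Theorem 1). It fails for some dispatch if collapse occurs strictly inside them (Theorem 2). No time-scale separation or coordination of gains is needed. The limits are what makes the result global, because they confine the angles to a contractible set. Theorem 3 treats any number of machines.

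Third, we give a sharp test for the static condition whose constants do not depend on network size (Proposition 6).

Sections II–IV present the model and the control. Section V contains the results, and Section VI applies them to the test system of [1]. Supporting proofs are in the Appendix.

### Notation

A dot denotes the time derivative, $\mathrm j$ the imaginary unit, $\mathbb 1$ a vector of ones, and $A^+$ the pseudoinverse of $A$. Variables are absolute quantities rather than deviations. Given a steady state $x^\star$, we write $\delta a=a-a^\star$ for any quantity $a$.

## II. Power system model

### A. Hybrid network topology

The ac network is an undirected graph whose nodes are machines $\mathcal N_m$, converters $\mathcal N_c$, and droop nodes $\mathcal N_d$. Buses without injection are removed by Kron reduction. The dc network is a graph with buses $\mathcal N_{dc}$ and incidence matrix $B$. The connected components of these graphs are the ac and dc *subgrids*.

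Each converter $k$ is attached to a dc bus $n(k)$, possibly shared with other converters. The combined graph is connected, and every ac subgrid contains a node of $\mathcal N_r:=\mathcal N_c\cup\mathcal N_d$.

### B. Network power flow

Each ac node imposes a flux $\psi_k=\rho_ke^{\mathrm j\theta_k}$ of constant magnitude, that is, the voltage $\dot\psi_k$. Flux-based converter control goes back to [11]. Lines are inductances, so $\ell_{kl}\frac{d}{dt}i_{kl}=\dot\psi_k-\dot\psi_l$. The offset $\ell_{kl}i_{kl}-(\psi_k-\psi_l)$ is conserved, and we take it to be zero. The injected power is then exactly

$$
P_k=\tau_k\dot\theta_k,\qquad \tau=\nabla U(\theta),\qquad U(\theta)=\sum_{\{k,l\}}b_{kl}\big(1-\cos(\theta_k-\theta_l)\big), \tag{1}
$$

with $b_{kl}=\rho_k\rho_l/\ell_{kl}$. We call $\tau_k$ the *torque*. It equals $\rho_k$ times the active current.

Let $\mathcal S$ be the space of vectors that sum to zero on each ac subgrid. Then $\tau\in\mathcal S$. We take angles modulo the rotations $\mathcal S^\perp$ and regard them as elements of $\mathcal S$. We write $H(\theta)=\nabla^2U(\theta)$, so that $L=H(0)$ is the ac Laplacian.

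### C. Device models

*1) Synchronous machines.* For $k\in\mathcal N_m$,

$$
\dot\theta_k=\omega_k,\qquad M_k\dot\omega_k=f_k(\omega_k)+\varphi_k(u_k)-\tau_k,\qquad T_k\dot u_k=\omega_k-u_k, \tag{2}
$$

with $M_k,T_k>0$. Here $f_k$ is an instantaneous torque and $\varphi_k$ is a lagged, possibly saturating, governor response.

*2) DC buses and lines.* Converters are lossless. For $n\in\mathcal N_{dc}$,

$$
C_n(v_n)\dot v_n=f_n(v_n)+\varphi_n(u_n)-(Bi)_n-\sum_{k:\,n(k)=n}\frac{P_k}{v_n},\qquad T_n\dot u_n=v_n-u_n, \tag{3}
$$

and the line currents obey

$$
\Lambda\tfrac{d}{dt}i=B^\mathsf Tv-Ri. \tag{4}
$$

Here $T_n>0$, and $\Lambda$ and $R$ are positive diagonal matrices. The capacitance $C_n$ is locally Lipschitz and lies between two positive constants. Purely resistive lines are covered by dropping their currents from the state, with no change in the proofs.

We write $s_k$ for the speed of a machine or the voltage of a bus, and set $g_k=f_k+\varphi_k$. The following assumption holds throughout.

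**Assumption 1 (Monotone sources and loads).** All $f_k$ and $\varphi_k$ are locally Lipschitz and nonincreasing, and $\varphi_k$ is defined on $\mathbb R$.

1. For a machine, $f_k$ is defined on $\mathbb R$, $g_k(0)\ge0$, and $g_k(\omega)\le0$ for some $\omega>0$.
2. For a bus, $f_n$ is defined on a bounded interval $(0,\bar v_n)$, $f_n(v)\to\infty$ as $v\to0$, and $\int_{\bar v_n/2}^{\bar v_n}f_n=-\infty$.

Item 1 allows undamped synchronous condensers, for which $f_k=\varphi_k=0$. Item 2 idealizes a diode clamp at zero voltage and a braking chopper at $\bar v_n$. Both may act only in arbitrarily thin layers.

The assumption covers PV arrays on both sides of the maximum power point (MPP), constant power sources, saturating droop sources, and resistive or constant current loads. A constant power load is covered only if the net characteristic of its bus is nonincreasing.

*3) Droop nodes.* These follow the law (6) below with $v_k\equiv1$. They model GFM converters with a stiff dc source and, as in [12], frequency-dependent ac loads, here with bounded consumption.

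## III. Homogeneous dual-port GFM control

In absolute variables, the control of [1] reads

$$
\dot\theta_k=\omega_0-m_p(P_k-P_0)+k_\theta(v_k-v_0), \tag{5}
$$

where $v_k:=v_{n(k)}$. We replace it by

$$
\dot\theta_k=v_k\,r_k(z_k),\qquad z_k:=\tau_k/v_k. \tag{6}
$$

**Definition 1 (Admissible droop curve).** Let $-\infty<z_k^-<0<z_k^+<\infty$. A curve $r_k:(z_k^-,z_k^+)\to\mathbb R$ is admissible if it is locally Lipschitz and strictly decreasing, $r_k(0)>0$, and

$$
\Phi_k(z):=\int_0^z\big(r_k(0)-r_k(\xi)\big)\,d\xi\to\infty\quad\text{as } z\to z_k^\pm .
$$

All curves in the closed loop are assumed admissible. In particular, they map onto $\mathbb R$. A setpoint $(\omega^\star,v_k^\star,z_k^\star)$ with $\omega^\star>0$ is realized by

$$
r_k(z)=\frac{\omega^\star}{v_k^\star}-m_k(z-z_k^\star)-\eta_k\big(\beta_k(z)-\beta_k(z_k^\star)\big),\qquad \beta_k(z)=\frac1{z_k^+-z}+\frac1{z_k^--z}, \tag{7}
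$$

for any $m_k\ge0$ and $\eta_k>0$ with $r_k(0)>0$. For small $\eta_k$, this is a linear droop that bends only near the limits.

Linearizing (6) at no load gives (5) with $k_\theta=r_k(0)$ and $m_p=-r_k'(0)/\omega_0$. A constant $r_k$ would give matching control, which is shown to be incrementally passive under a damping condition in [13]. The next result singles out (6).

**Proposition 1 (Passive converter laws).** Let the frequency $y=\Omega(\tau,v)$ be continuous on $\{0<v<\bar v,\ z^-<\tau/v<z^+\}$, and let $\iota=\tau y/v$ be the dc current. Then

$$
(\tau-\tau')(y-y')\le(v-v')(\iota-\iota')
$$

holds for all pairs of operating points if and only if $\Omega(\tau,v)=v\,r(\tau/v)$ with $r$ nonincreasing.

*Proof.* Put $z=\tau/v$ and $r=y/v$, so that $(\tau,y,\iota)=v\,(z,r,zr)$. Expanding gives

$$
(\tau-\tau')(y-y')-(v-v')(\iota-\iota')=vv'(z-z')(r-r'). \tag{8}
$$

This proves sufficiency. Conversely, regard $r$ as a function of $(z,v)$. If (8) is never positive, then $r(z_1,v)\ge r(z,v')\ge r(z_2,v)$ for $z_1<z<z_2$. Letting $z_1,z_2\to z$ shows that $r$ does not depend on $v$. The same inequalities show that it is nonincreasing. ∎

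Identity (8) is in the spirit of the incremental energy method of Sanders and Verghese [14]. Here it is applied to the torque–frequency port, and the controller need not know the steady state. Departing from (6) can destroy stability under load.

**Example 1 (Instability under load).** A converter with a smooth law $\Omega$ connects one dc bus to one machine. Near a steady state, let the source current $i_0$ and the load torque $\tau_L$ be constant. With $K=b\cos(\theta_c-\theta_m)>0$,

$$
\dot\tau=K(\Omega-\omega),\qquad M\dot\omega=\tau-\tau_L,\qquad C\dot v=i_0-\iota(\tau,v).
$$

The Jacobian at the steady state has determinant $-K\,\partial_v\iota/(MC)$. It therefore has a positive eigenvalue if

$$
\partial_v\iota=\frac\tau v\Big(\partial_v\Omega-\frac\Omega v\Big)<0.
$$

For (5), this happens at the setpoint whenever $P_0>0$ and $k_\theta<\omega_0/v_0$. Stability for both flow directions forces $\partial_v\Omega=\Omega/v$ at $\tau=0$, as in (6). This does not contradict [1], which excludes sources whose power rises with voltage.

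**Remark 1 (Other $v_{dc}$–$f$ slopes).** Consider a dc subgrid with a single bus and $\varphi_n=0$, such as a PV system, battery, or back-to-back link. In (6), one may replace $v$ by $w=\kappa(v)$, where $\kappa\in C^2[0,\bar v]$, $\kappa(0)=0$, and $\kappa'>0$. Multiplying (3) by $v/w$ gives an equation of the same form in $w$, with capacitance $Cv/(\kappa\kappa')$ and source $vf(v)/\kappa(v)$. All results apply if this source is nonincreasing. For PV, a concave $\kappa$ that is linear below the MPP permits an arbitrarily small slope above it.

## IV. Overall power system model

The closed loop consists of (1)–(4) and (6), with state $x=(\theta,\omega,v,i,u)$. It is a locally Lipschitz differential equation on the open set

$$
\mathcal O=\{x:\ 0<v_n<\bar v_n\ \ \forall n\in\mathcal N_{dc},\quad z_k^-<z_k<z_k^+\ \ \forall k\in\mathcal N_r\}
$$

of states that respect the limits. A *steady state* is an equilibrium in $\mathcal O$. At a steady state, each ac subgrid rotates at one constant frequency.

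For $k\in\mathcal N_r$, define the ratings $\tau_k^\pm=\bar v_kz_k^\pm$, where $\bar v_k=\bar v_{n(k)}$ for converters and $\bar v_k=1$ for droop nodes. For a machine that is the only one in its subgrid, set $\tau_k^\pm=\pm\infty$. For the other machines, choose finite bounds $\tau_k^-<0<\tau_k^+$. These are used only in the analysis and are not enforced. The *rating set*

$$
\mathcal P=\{\tau\in\mathcal S:\ \tau_k^-\le\tau_k\le\tau_k^+\ \ \forall k\}
$$

is compact and convex, and $0$ lies in its interior relative to $\mathcal S$.

## V. Stability analysis

### A. Static stability conditions

**Definition 2 (Secure set).** A compact convex set $\mathcal Q\subset\mathcal S$ containing $0$ is secure if there is a continuous map $\vartheta:\mathcal Q\to\mathcal S$ with $\vartheta(0)=0$ such that, for all $\tau\in\mathcal Q$, $\nabla U(\vartheta(\tau))=\tau$ and $H(\vartheta(\tau))$ is positive definite on $\mathcal S$.

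**Condition 1 (No collapse within the ratings).** The set $\mathcal P$ is secure.

In words, the no-load power flow can be continued to every injection within the ratings without meeting a singular Jacobian. The condition is checked separately for each ac subgrid. It involves neither the dc lines, nor the sources, nor the shapes of the droop curves.

Under Condition 1, we work on

$$
\mathcal X=\{x\in\mathcal O:\ \theta\in\vartheta(\mathcal P)\}.
$$

A solution that starts in $\mathcal X$ stays there as long as it exists and $\tau(t)\in\mathcal P$. Indeed, the set of such times with $\theta(t)=\vartheta(\tau(t))$ is closed by continuity, and it is open because $\nabla U$ is locally injective on the branch. With at most one machine per ac subgrid, $\mathcal X$ is the whole connected component of $\mathcal O$ that contains the states with $\theta=0$.

Several undamped machines can oscillate against each other [1, Example 1]. We exclude this by a zero forcing condition, in the spirit of [1, Algorithm 1] and [15].

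**Condition 2 (Propagation of damping).** Start from the set consisting of $\mathcal N_r$ and the machines for which $f_k$ or $\varphi_k$ is strictly decreasing. Whenever a node of the set has exactly one ac neighbor outside it, add that neighbor. This process reaches all ac nodes.

Condition 2 holds automatically if each ac subgrid has at most one machine.

Finally, call a steady state *regulated* if $\mathcal N_d\ne\emptyset$, or if some machine or bus satisfies $g_k(s)\neq g_k(s_k^\star)$ for all $s\ne s_k^\star$. One responsive device anywhere in the system suffices.

### B. Global stability of hybrid ac/dc power systems

For a steady state $x^\star$, define the Bregman-type storage function (cf. [16])

$$
\begin{aligned}
V={}&V_\theta+\sum_{k\in\mathcal N_m}\tfrac12M_k\,\delta\omega_k^2+\sum_{n\in\mathcal N_{dc}}\int_{v_n^\star}^{v_n}C_n(\xi)(\xi-v_n^\star)\,d\xi+\tfrac12\,\delta i^\mathsf T\Lambda\,\delta i\\
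&+\sum_{k\in\mathcal N_m\cup\mathcal N_{dc}}T_k\int_{s_k^\star}^{u_k}\big(\varphi_k(s_k^\star)-\varphi_k(\xi)\big)\,d\xi,
\end{aligned}\tag{9}
$$

where $V_\theta=U(\theta)-U(\theta^\star)-\tau^{\star\mathsf T}\delta\theta$. All terms other than $V_\theta$ are nonnegative. We abbreviate $\delta f_k=f_k(s_k)-f_k(s_k^\star)$, $\delta\varphi_k=\varphi_k(u_k)-\varphi_k(s_k^\star)$, and $\delta r_k=r_k(z_k)-r_k(z_k^\star)$.

**Proposition 2 (LaSalle function).** Along every solution in $\mathcal O$,

$$
\dot V=\sum_{k\in\mathcal N_r}v_kv_k^\star\,\delta z_k\,\delta r_k+\sum_{k\in\mathcal N_m\cup\mathcal N_{dc}}\big(\delta s_k\,\delta f_k+\delta u_k\,\delta\varphi_k\big)-\delta i^\mathsf TR\,\delta i, \tag{10}
$$

and every term is nonpositive. If Condition 1 holds and $x,x^\star\in\mathcal X$, then

$$
V_\theta\ge\tfrac12\,\delta\tau^\mathsf TL^+\delta\tau. \tag{11}
$$

The function $V$ remains finite at the limits, so a second function is needed to keep solutions away from them.

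**Proposition 3 (Invariance of the limits).** Let Condition 1 hold and let $\mathcal X$ contain a steady state. Every solution $x:[0,t_1)\to\mathcal X$ with $t_1\le\infty$ lies in a compact subset of $\mathcal X$.

**Proposition 4 (Largest invariant set).** Let Conditions 1 and 2 hold. Every solution that is defined on $\mathbb R$, lies in a compact subset of $\mathcal X$, and satisfies $\dot V\equiv0$ is a steady state.

**Proposition 5 (Steady states).** All ac frequencies are positive at every steady state. If Condition 1 holds and each ac subgrid has at most one machine, then $\mathcal X$ contains a steady state.

These four propositions are proved in the Appendix. Together they give the main result.

**Theorem 1 (Global stability with hard limits).** Let each ac subgrid contain at most one machine, and let Condition 1 hold. For all sources and loads satisfying Assumption 1 and all admissible droop curves:

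1. $\mathcal X$ contains a steady state, and every steady state in $\mathcal X$ is Lyapunov stable.
2. Every solution starting in $\mathcal X$ exists for all $t\ge0$, stays in a compact subset of $\mathcal X$, and converges to a steady state. In particular, $0<v_n(t)<\bar v_n$ and $\tau_k^-<\tau_k(t)<\tau_k^+$ at all times.
3. If a steady state in $\mathcal X$ is regulated, it is the only one and is globally asymptotically stable on $\mathcal X$.

*Proof.* *Step 1: Stability and invariance.* Proposition 5 provides a steady state $x^\star$. By (9) and (11), $V$ dominates a positive definite quadratic form in $(\delta\tau,\delta\omega,\delta v,\delta i)$. The remaining states satisfy $\theta=\vartheta(\tau)$ and

$$
|\delta u_k(t)|\le\max\Big\{|\delta u_k(0)|,\ \sup_{t'\le t}|\delta s_k(t')|\Big\}.
$$

Since machine torques have no bounds, every state in $\mathcal O$ has $\tau\in\mathcal P$. A maximal solution starting in $\mathcal X$ therefore stays in $\mathcal X$. By Proposition 3, it stays in a compact subset and exists for all $t\ge0$. Lyapunov stability now follows from $\dot V\le0$.

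*Step 2: Convergence.* By LaSalle's principle [17], the limit set is nonempty and consists of complete solutions with $\dot V\equiv0$. By Proposition 4, it contains a steady state $x^\infty$. The function (9) centered at $x^\infty$ is nonincreasing and tends to zero along a sequence of times. Hence it tends to zero, and $\tau,\omega,v,i$ converge. So do $\theta=\vartheta(\tau)$ and the filter states $u$.

*Step 3: Uniqueness.* Let $x^\star$ be regulated and let $x\in\mathcal X$ be any steady state. Every term of (10) vanishes at $x$. Thus $z=z^\star$, $i=i^\star$, and $g_k(s_k)=g_k(s_k^\star)$ for all machines and buses.

By (4), $\delta v$ is uniform on each dc subgrid. The frequency difference $\delta\omega$ is uniform on each ac subgrid. At a converter,

$$
\delta\omega=r_k(z_k^\star)\,\delta v_k,
$$

and $r_k(z_k^\star)>0$ by Proposition 5. A zero difference therefore propagates through converters in both directions. The difference is zero at a droop node or responsive device, so by connectedness it is zero everywhere. Then $\tau=\tau^\star$, and hence $x=x^\star$. ∎

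Changes of sources, loads, and setpoints, as well as outages of dc lines that keep the system connected, leave the state within the limits. Theorem 1 applies after any finite sequence of such events, whatever their size and duration. Its hypothesis on the network cannot be weakened, apart from the case of collapse exactly on the boundary of $\mathcal P$.

**Theorem 2 (Necessity).** Let each ac subgrid contain at most one machine, and suppose that $\lambda\mathcal P$ is not secure for some $\lambda\in(0,1)$. Then, for the same network and limits, there are sources satisfying Assumption 1 and admissible droop curves that produce a steady state which is not asymptotically stable. It lies in the component of $\mathcal O$ that contains the states with $\theta=0$.

The proof is in the Appendix. Machines have no limiter, so several machines in one subgrid may pull out of step. The next result shows that an excessive machine torque is the only way in which convergence can fail.

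**Theorem 3 (Several machines).** Let Conditions 1 and 2 hold, let $x^\star\in\mathcal X$ be a steady state, and let $x(0)\in\mathcal X$. Then either some machine torque leaves $[\tau_k^-,\tau_k^+]$ in finite time, or the solution stays in $\mathcal X$ for all $t\ge 0$ and converges to a steady state. The limit is $x^\star$ if $x^\star$ is regulated. The second alternative holds whenever

$$
V(x(0))<\min_{k\in\mathcal N_m}\frac{d_k^2}{2L_{kk}},\qquad d_k=\min\{\tau_k^+-\tau_k^\star,\ \tau_k^\star-\tau_k^-\}. \tag{12}
$$

*Proof.* If the machine bounds hold on the maximal interval of existence, the solution stays in $\mathcal X$. Proposition 3 and Steps 2 and 3 above then apply without change. While the solution is in $\mathcal X$, the Cauchy–Schwarz inequality and (11) give

$$
\delta\tau_k^2\le L_{kk}\,\delta\tau^\mathsf TL^+\delta\tau\le2L_{kk}V(x(0)).
$$

Under (12), no machine can therefore reach its bound. ∎

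### C. A short-circuit ratio test

Consider one ac subgrid, and let $L$ and $\mathcal P$ refer to it. Ground one node $o$, and let $Z$ be the inverse of the grounded Laplacian, padded with zeros. Then

$$
Z\ge0\ \text{ entrywise},\qquad ZL=I-\mathbb 1\mu^\mathsf T,\qquad \mu\ge0,\qquad \mu^\mathsf T\mathbb 1=1, \tag{13}
$$

with $\mu$ the unit vector at $o$. For unit flux magnitudes, one may instead ground a passive bus before Kron reduction and restrict the inverse to the device nodes. Then (13) still holds, with $\mu$ the weights that express the flux of that bus as an average of the device fluxes. Define

$$
\bar\tau_l=\max_{\tau\in\mathcal P}|\tau_l|,\qquad \varepsilon=\max_k\sum_lZ_{kl}\bar\tau_l .
$$

The number $1/\varepsilon$ has the form of the smallest equivalent short-circuit ratio used in planning [18]. Related sufficient conditions in edge coordinates appear in [19].

**Proposition 6 (Short-circuit ratio).** The set $\mathcal P$ is secure in each of the following cases:

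1. $Z$ is obtained by grounding a node of the subgrid, and $\varepsilon<1$;
2. $Z$ is any matrix satisfying (13), and $\varepsilon<1/2$.

Both constants are optimal. In both cases, $\vartheta(\mathcal P)$ contains, modulo $2\pi$, every $\theta$ with $\nabla U(\theta)\in\mathcal P$ and $|(Le^{\mathrm j\theta})_l|\le\sqrt2\,\bar\tau_l$ for all $l$.

For unit flux magnitudes, $Le^{\mathrm j\theta}$ is the vector of total currents. Under the test, Theorem 1 thus covers every state in $\mathcal O$ whose total currents are at most $\sqrt2\,\bar\tau_l$. No assumption on the initial angles is needed.

### D. Illustrative examples

*1) Converter-only subgrid.* Let any number of converters with unit flux feed a common passive bus through inductances $\ell_k$. Grounding that bus gives $Z=\operatorname{diag}(\ell_k)$. Condition 1 holds if $\ell_k\bar\tau_k<1/2$ for each converter.

*2) Flywheel with back-to-back converter.* The machine-side subgrid has one machine, one converter, and one edge of weight $b$. It is secure exactly when $\bar\tau<b$. No mechanical damping is required.

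*3) Multi-terminal HVDC.* The dc network may be meshed and have arbitrary positive resistances and inductances. It adds no condition.

## VI. Case study

The test system of [1] has two ac subgrids joined by an HVDC link. One contains a single generator and the other a single synchronous condenser. All other generation is converter-interfaced.

Idealize the ac lines as lossless, represent the loads as droop nodes, and equip every converter with (6), using Remark 1 for the PV systems if desired. The system then falls under Theorem 1, and every steady state is regulated. Its large-signal analysis reduces to checking Condition 1 once for each ac subgrid. We do not carry out this numerical check here.

If the check succeeds, convergence within the limits holds for every irradiance, load, and dispatch consistent with Assumption 1. This includes transients in which governors saturate, PV voltages fall below the MPP, and both HVDC terminals approach their limits. Whether the final frequency and voltages are acceptable is a separate steady-state question, since a severe overload settles at depressed values.

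## VII. Conclusion and outlook

With the homogeneous dual-port law, a lossless converter is incrementally passive and can enforce hard limits on its active current. For hybrid systems with at most one machine per ac subgrid, global stability for every dispatch is then equivalent, up to a boundary case, to the absence of power flow collapse within the ratings.

The model assumes lossless ac lines without current offsets, constant flux magnitudes, and no modulation limits. Reactive current is not actively limited, although it cannot exceed its maximum over the compact set $\vartheta(\mathcal P)$. AC short circuits and uncompensated constant power loads are not covered. Extending the result to variable flux magnitude is the main remaining step toward a fault ride-through guarantee.

## Appendix

Throughout, $y_k=\dot\theta_k$, and $\iota_k=\tau_ky_k/v_k=z_ky_k$ for converters.

### Proof of Proposition 2

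Since $\delta\tau\in\mathcal S$ and $y^\star\in\mathcal S^\perp$, we have $\dot V_\theta=\delta\tau^\mathsf T\delta y$. The other terms of (9) have the following derivatives:

- machine $k$: $\ \delta\omega_k(\delta f_k+\delta\varphi_k-\delta\tau_k)$;
- bus $n$: $\ \delta v_n\big(\delta f_n+\delta\varphi_n-(B\,\delta i)_n-\sum_{n(k)=n}\delta\iota_k\big)$;
- lines: $\ \delta i^\mathsf T(B^\mathsf T\delta v-R\,\delta i)$;
- lag $k$: $\ \delta\varphi_k(\delta u_k-\delta s_k)$.

In the sum, the machine torques, the terms with $B$, and the products $\delta s_k\delta\varphi_k$ cancel. Each converter contributes $\delta\tau_k\delta y_k-\delta v_k\delta\iota_k$, which equals $v_kv_k^\star\delta z_k\delta r_k$ by (8). Each droop node contributes $\delta z_k\delta r_k$. This gives (10), and monotonicity gives the signs.

For (11), put $\tau_\sigma=\tau^\star+\sigma\,\delta\tau\in\mathcal P$ for $\sigma\in[0,1]$. By the inverse function theorem, $\frac{d}{d\sigma}\vartheta(\tau_\sigma)=H(\vartheta(\tau_\sigma))^+\delta\tau$. Hence

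$$
V_\theta=\int_0^1\sigma\,\delta\tau^\mathsf TH(\vartheta(\tau_\sigma))^+\delta\tau\,d\sigma .
$$

Since $\cos\le1$, we have $0\prec H\preceq L$ on $\mathcal S$, so $H^+\succeq L^+$. This proves (11). The argument uses convexity of $\mathcal P$ only, and $\vartheta(\mathcal P)$ need not be convex. ∎

### Proof of Proposition 3

Below, $O(1)$ denotes a quantity that is bounded on $[0,t_1)$. Constants may depend on the solution but not on time.

*Step 1: Bounds from $V$.* By Proposition 2, $\omega$ and $i$ are bounded. Since $v$ is bounded, so is $u$.

*Step 2: Lower bound on $v$.* Monotonicity gives $zr_k(z)\le zr_k(0)$. Hence

$$
\iota_k=v_kz_kr_k(z_k)\le\bar v_kz_k^+r_k(0).
$$

By (3), $C_n\dot v_n\ge f_n(v_n)-c$ for a constant $c$. The right-hand side is positive for small $v_n$. Therefore $v_n(t)\ge v_{\min}$ for some $v_{\min}\in(0,1]$.

*Step 3: A coercivity estimate.* Put $\tilde y_k=v_k(r_k(z_k)-r_k(0))$ for $k\in\mathcal N_r$, and $\tilde y_k=0$ for machines. Then $y=\tilde y+O(1)$.

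Each ac subgrid has a node with $\tilde y_k\ge0$ and a node with $\tilde y_k\le0$. This is clear if it contains a machine. Otherwise it holds because the torques sum to zero and $\tilde y_k$ has the sign opposite to $\tau_k$. Consequently, $|\tilde y_k|$ is at most the difference between the largest and smallest entries of $\tilde y$ on the subgrid. Since $H$ is uniformly positive definite on $\mathcal S$ over the compact set $\vartheta(\mathcal P)$, there is $c_0>0$ with

$$
\tilde y^\mathsf TH\tilde y\ge c_0|\tilde y|^2. \tag{14}
$$

*Step 4: A barrier function.* Define

$$
W=\sum_{k\in\mathcal N_r}v_k^2\Phi_k(z_k)+\sum_{n\in\mathcal N_{dc}}F_n(v_n),\qquad F_n(v)=\int_{v_n^\star}^v\big(f_n(v_n^\star)-f_n(\xi)\big)\,d\xi\ge0 .
$$

The partial derivatives of $v_k^2\Phi_k(\tau_k/v_k)$ with respect to $\tau_k$ and $v_k$ are $-\tilde y_k$ and $2v_k\Phi_k+z_k\tilde y_k$. Moreover, $\dot\tau=Hy$, and (3) reads

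$$
C_n\dot v_n=f_n(v_n)-\sum_{n(k)=n}z_k\tilde y_k+O(1). \tag{15}
$$

It follows that

$$
\dot W=-\tilde y^\mathsf THy+\sum_n\Big(-C_n\dot v_n+2v_n\sum_{n(k)=n}\Phi_k+O(1)\Big)\dot v_n .
$$

By (14) and Young's inequality, there are $c_1,c_2>0$ such that

$$
\dot W\le-c_1\big(|\tilde y|^2+|\dot v|^2\big)+c_2\Big(1+\sum_k\Phi_k^2\Big).
$$

For small $\eta>0$, split the integral defining $\Phi_k$ at distance $\eta$ from the endpoints. Monotonicity of $r_k$ gives

$$
\Phi_k(z_k)\le c_\eta+\eta\,|r_k(z_k)-r_k(0)|\le c_\eta+\eta\,|\tilde y_k|/v_{\min}. \tag{16}
$$

Choosing $\eta$ small enough yields

$$
\dot W\le c_3-\tfrac{c_1}2\big(|\tilde y|^2+|\dot v|^2\big).
$$

*Step 5: Conclusion.* At times when $\dot W\ge0$, both $\tilde y$ and $\dot v$ are bounded by a fixed constant. At those times, (16) bounds $\Phi_k$ and (15) bounds $f_n(v_n)$. Hence $F_n\le\bar v_n|f_n(v_n^\star)-f_n(v_n)|$ is bounded as well.

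Thus there is $W_0$ such that $\dot W\ge0$ implies $W\le W_0$. It follows that $W(t)\le\max\{W(0),W_0\}$. Since $\Phi_k\to\infty$ at $z_k^\pm$, $F_n\to\infty$ at $\bar v_n$, and $v\ge v_{\min}$, the solution lies in a compact subset of $\mathcal X$. ∎

### Proof of Proposition 4

By (10), $z=z^\star$, $i=i^\star$, and $\delta f_k=\delta\varphi_k=0$ at all times. Equation (3) becomes

$$
C_n(v_n)\,\dot v_n=-\Big(\sum_{n(k)=n}z_k^\star r_k(z_k^\star)\Big)\delta v_n .
$$

If the coefficient is zero, $v_n$ is constant. Otherwise a nonzero $\delta v_n$ grows exponentially in forward or backward time, so $\delta v_n\equiv0$. In both cases $v$ is constant.

Call an ac node *settled* if its frequency and torque are constant. By (6), all nodes in $\mathcal N_r$ are settled. Machines satisfy $M_k\dot\omega_k=-\delta\tau_k$, so a machine with constant speed is settled. If $f_k$ is strictly decreasing, then $\omega_k=\omega_k^\star$. If $\varphi_k$ is strictly decreasing, then $u_k=\omega_k^\star$, and $\omega_k=u_k+T_k\dot u_k=\omega_k^\star$. Hence the initial set of Condition 2 is settled.

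Settled nodes in one subgrid have the same frequency, because angle differences are bounded. Suppose that $k$ and all its neighbors except a machine $l$ are settled. Since $\tau_k$ is constant, $\sin(\theta_k-\theta_l)$ is constant. By continuity, $\theta_k-\theta_l$ is constant, so $l$ is settled.

By Condition 2, all nodes are settled. Finally, for constant $s_k$, the only solution of $T_k\dot u_k=s_k-u_k$ that is bounded on $\mathbb R$ is $u_k=s_k$. ∎

### Proof of Proposition 5

Let $\zeta_k=r_k^{-1}$, which is continuous, decreasing, and bounded. If ac subgrid $a$ rotates at frequency $w_a$, its steady-state torques are

$$
\tau_k=v_k\zeta_k(w_a/v_k)\quad(k\in\mathcal N_r),\qquad \tau_k=g_k(w_a)\quad(k\in\mathcal N_m).
$$

Let $A_a(w,v)$ be their sum. If $w_a\le0$, then $A_a>0$, because $r_k(0)>0$ and $g_k(0)\ge0$. A steady state requires $A_a=0$, which proves the first claim.

Let $a(k)$ be the subgrid of node $k$. The current balance at bus $n$ is $D_n=0$, where

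$$
D_n(w,v)=g_n(v_n)-(BR^{-1}B^\mathsf Tv)_n-\sum_{n(k)=n}w_{a(k)}\,\zeta_k(w_{a(k)}/v_n).
$$

Choose $\bar w>\max_k\bar v_kr_k(0)$ such that $g_k(\bar w)\le0$ for all machines. Consider the box $w_a\in[0,\bar w]$, $v_n\in[\eta,\bar v_n-\eta]$.

We have $A_a>0$ on the face $w_a=0$ and $A_a<0$ on the face $w_a=\bar w$. The difference $D_n-f_n(v_n)$ is bounded independently of $\eta$. For small $\eta$, it follows that $D_n>0$ on $v_n=\eta$ and $D_n<0$ on $v_n=\bar v_n-\eta$.

By the Poincaré–Miranda theorem [20], a continuous map on a box has a zero if each component takes opposite signs on the corresponding pair of faces. At such a zero, $\tau\in\mathcal P$, since the machines have no bounds. Setting $\theta=\vartheta(\tau)$, $i=R^{-1}B^\mathsf Tv$, and $u=s$ gives a steady state in $\mathcal X$. ∎

### A continuation lemma

Let $\mathbb T$ be the compact torus of angles modulo $2\pi$ and rotations. It is covered by $\mathcal S$.

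**Lemma 1.** Let $\Gamma\subset\mathbb T$ be open and $\mathcal Q\subset\mathcal S$ be compact and convex, both containing $0$. Suppose that $\mathcal K=\Gamma\cap(\nabla U)^{-1}(\mathcal Q)$ is compact and that $H$ is positive definite on $\mathcal S$ at every point of $\mathcal K$. Then $\mathcal Q$ is secure. If $0$ is the only zero of $\nabla U$ in $\mathcal K$, then $\mathcal K=\vartheta(\mathcal Q)$ modulo $2\pi$.

*Proof.* By the inverse function theorem, $\nabla U:\mathcal K\to\mathcal Q$ is a local homeomorphism. Since $\mathcal K$ is compact and $\mathcal Q$ is connected, it is a covering map. Since $\mathcal Q$ is convex, the covering is trivial. The sheet through $0$ gives a continuous section, which lifts to $\mathcal S$. If the fiber over $0$ is a single point, there is only one sheet. ∎

### Proof of Theorem 2

Work with unreduced real angle vectors. Let $\Theta$ be the connected component containing $0$ of the open set on which $\nabla U$ lies in the relative interior of $\mathcal P$.

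*Step 1: $H$ has a negative eigenvalue somewhere in $\Theta$.* Suppose not. For $0\neq\xi\in\mathcal S$, the function

$$
h(\theta)=\xi^\mathsf TH(\theta)\xi=\sum_{\{k,l\}}b_{kl}(\xi_k-\xi_l)^2\cos(\theta_k-\theta_l)
$$

is then nonnegative on $\Theta$. Its Laplacian in $\theta$ is $-2h\le0$, so it is superharmonic. By the strong minimum principle [21, Theorem 2.2], a nonnegative superharmonic function on a connected open set is either positive or identically zero. Since $h(0)>0$, it is positive. Thus $H$ is positive definite on $\mathcal S$ throughout $\Theta$.

Let $\Gamma$ be the image of $\Theta$ in $\mathbb T$. It is a component of the preimage of the interior of $\mathcal P$, so it is closed in that preimage. Therefore $\Gamma\cap(\nabla U)^{-1}(\lambda\mathcal P)$ is compact. By Lemma 1, $\lambda\mathcal P$ is secure, which is a contradiction.

*Step 2: Construction of the dispatch.* Let $\theta^\star\in\Theta$ be a point where $H$ has a negative eigenvalue. Join it to $0$ by a path in $\Theta$. Choose each $v_n^\star$ so close to $\bar v_n$ that the whole path respects the limits defining $\mathcal O$.

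Pick $\omega^\star>0$, and use the curves (7) with $m_k=0$ and small $\eta_k$. Set all $\varphi_k=0$ and $i^\star=R^{-1}B^\mathsf Tv^\star$. For machines, take $f_k(\omega)=\tau_k^\star-\alpha(\omega-\omega^\star)$ with $\alpha$ large. For buses, take any $f_n$ allowed by Assumption 1 and add the constant that balances (3). This gives a steady state $x^\star$ in the required component.

*Step 3: Loss of stability.* The function $V$ centered at $x^\star$ vanishes there. It takes negative values arbitrarily close to $x^\star$, because $V_\theta$ has zero gradient and Hessian $H(\theta^\star)$ at $\theta^\star$. By (10), which does not use Condition 1, solutions starting at such points cannot converge to $x^\star$. ∎

### Proof of Proposition 6

Put $\chi=e^{\mathrm j\theta}$ and $q_l=\sum_mb_{lm}(1-\cos(\theta_l-\theta_m))\ge0$. Then $(L\chi)_l=\chi_l(q_l+\mathrm j\tau_l)$. When $\mu^\mathsf T\chi\neq0$, rotate the angles so that $\varrho:=\mu^\mathsf T\chi>0$. By (13),

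$$
e^{\mathrm j\theta_k}-\varrho=\sum_lZ_{kl}\,e^{\mathrm j\theta_l}(q_l+\mathrm j\tau_l). \tag{17}
$$

Let $\gamma_0=\pi/2$ in case 1 and $\gamma_0=\pi/4$ in case 2. Let $\Gamma\subset\mathbb T$ be the open set on which $\mu^\mathsf T\chi\ne0$ and, after this rotation, $\gamma:=\max_k|\theta_k|<\gamma_0$. Put $\mathcal K=\Gamma\cap(\nabla U)^{-1}(\mathcal P)$.

*Step 1: Compactness.* Take $\theta\in\mathcal K$ and a node $k$ with $|\theta_k|=\gamma$. By symmetry, assume $\theta_k=\gamma$. Multiply (17) by $e^{-\mathrm j\gamma}$ and take imaginary parts. Since $\theta_l-\gamma\in[-\pi,0]$,

$$
\varrho\sin\gamma=\sum_lZ_{kl}\big(q_l\sin(\theta_l-\gamma)+\tau_l\cos(\theta_l-\gamma)\big)\le\sum_lZ_{kl}|\tau_l|\le\varepsilon. \tag{18}
$$

In case 1, $\varrho=1$, so $\sin\gamma\le\varepsilon<1$. In case 2, $\varrho\ge\cos\gamma$, so $\sin2\gamma\le2\varepsilon<1$. Thus $\gamma$ is bounded away from $\gamma_0$, and $\mathcal K$ is compact. Inequality (18) also shows that $\tau=0$ forces $\gamma=0$.

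*Step 2: Positivity of $H$.* In case 2, all angle differences are smaller than $\pi/2$ in magnitude. Hence $H$ is the Laplacian of a connected graph with positive weights.

In case 1, let $c_k=\cos\theta_k>0$. The real part of (17) gives

$$
c_k-\sum_lZ_{kl}q_lc_l=1-\sum_lZ_{kl}\tau_l\sin\theta_l\ge1-\varepsilon>0.
$$

The nonnegative matrix $Z\operatorname{diag}(q)$ therefore has spectral radius less than one. Hence $L-\operatorname{diag}(q)$ is positive definite on vectors that vanish at $o$. For real $\xi\ne0$ with $\xi_o=0$, put $a_k=\xi_k\chi_k$. Direct expansion gives

$$
\xi^\mathsf TH\xi=\bar a^\mathsf T\big(L-\operatorname{diag}(q)\big)a>0.
$$

Since $H\mathbb 1=0$, the matrix $H$ is positive definite on $\mathcal S$. In both cases, Lemma 1 shows that $\mathcal P$ is secure and that $\mathcal K=\vartheta(\mathcal P)$ modulo $2\pi$.

*Step 3: States with bounded currents.* Suppose that $|(L\chi)_l|\le\sqrt2\,\bar\tau_l$ for all $l$. Then (13) gives $|\chi_k-\mu^\mathsf T\chi|\le\sqrt2\,\varepsilon$.

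In case 1, this bound is less than $\sqrt2$, so every angle is within $\pi/2$ of $\theta_o$. In case 2, it is less than $\sin(\pi/4)$, so $\mu^\mathsf T\chi\ne0$ and every angle is within $\pi/4$ of its argument. Thus $\theta\in\Gamma$, and $\theta\in\mathcal K$ if $\nabla U(\theta)\in\mathcal P$.

*Step 4: Optimality.* Two nodes with symmetric ratings $\bar\tau$, joined by an edge of weight $b$, are secure exactly when $\bar\tau<b$. Grounding one node gives $\varepsilon=\bar\tau/b$. Grounding the midpoint of the line gives $\varepsilon=\bar\tau/(2b)$. ∎
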